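\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bfX}{\mathbf X}
\newcommand{\tbfX}{\tilde{\mathbf X}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Bes}{B^\alpha_{p,q}}
\newcommand{\RBes}{\mathbf B^\alpha_{p,q}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

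\begin{document}

\title{Sharp stability estimates in the Besov setting\\ for Young and rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Besov spaces in which Young and rough differential equations are well posed, and those in which the solution map is locally Lipschitz.
For drivers in $B^\alpha_{p,q}$, $0<\alpha<1$, and vector fields in $B^\gamma_{\infty,\sigma}$, well-posedness holds if and only if $p>1/\alpha$ and $\gamma\ge1/\alpha$.
On the critical line $\gamma=1/\alpha$, the optimal modulus of continuity has the form $\eps\exp(\kappa\log^\theta(1/\eps))$ with $\theta=(1-\gamma/q-1/\sigma)_+$.
The proof uses an endpoint substitute for the local variation estimate of Friz, Kern and Zorin-Kranich, whose exact range we also find.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bfX$ be a rough path over $\bbR^n$, let $\phi:\bbR^d\to L(\bbR^n,\bbR^d)$, and consider on $[0,T]$ the equation
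\begin{equation}\label{eq:RDE}
dY_t=\phi(Y_t)\,d\bfX_t,\qquad Y_0=y_0 .
\end{equation}
The theory of Lyons \cite{Lyo98} rests on a balance between two regularities. If $\bfX$ has finite $r$-variation and $\phi$ has $\gamma>r$ derivatives, then the solution is unique and is a locally Lipschitz function of the data \cite{FV10,FH20}. Young equations are the case $r<2$.

For a driver in the Besov space $\Bes$, the role of $r$ is played by $1/\alpha$. After the works \cite{PT16,FP18,LPT21}, Friz and Seeger \cite{FS22} proved local Lipschitz estimates for all $0<\alpha<1$, $p>1/\alpha$ and $0<q\le\infty$, given enough regularity of $\phi$. Orlicz and weighted versions appear in \cite{CHS26,Gup26}. Friz, Kern and Zorin-Kranich \cite{FKZ24} showed how such estimates can be deduced from local variation estimates. In the rough regime, their result covers $\alpha>1/3$, $q\ge1/2$, short times and one fixed $\phi\in C^{2,1}_b$.

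Less is known on the critical line $\gamma=1/\alpha$. Davie \cite[Theorem 3.6]{Dav08} proved uniqueness for drivers of finite $r$-variation and $\mathrm{Lip}^r$ vector fields; see \cite[Section 10.5]{FV10} for $r\ge3$. However, a path in $\Bes$ need not have finite $1/\alpha$-variation. Besov sewing gives Lipschitz estimates on the critical line when $q$ is small; see \cite{FS22} for $\alpha=1/2$, $q\le2$, and \cite[Section 5]{Gup26} for Young equations with $q\le\gamma$.

In this article we prove well-posedness on the whole critical line and find the optimal modulus of continuity there. We also show that the resulting range of parameters cannot be enlarged.

\paragraph{Local $r$-variation}
The starting point of \cite{FKZ24} is the estimate
\begin{equation}\label{eq:nested}
\norm{V^rf}_{\Bes}\lesssim\norm f_{\Bes},
\end{equation}
proved there for continuous paths $f$ in a metric space and $1/\alpha<r\le p$. Here $V^rf$ is the two-parameter function $(s,t)\mapsto V^rf_{[s,t]}$. On the critical line one would like to take $r=1/\alpha$. This is almost never possible, but the endpoint information can be kept by counting. Let $\nu_j(I)$ be the least number of points that cut an interval $I$ into pieces on which $V^rf\le2^{-j}$.

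\begin{theorem}[cf.\ Theorem~\ref{thm:count} and Proposition~\ref{prop:range}]\label{thm:introVar}
Let $0<\alpha<1$, $0<p,q\le\infty$ and $1\le r<\infty$. Then \eqref{eq:nested} holds for all continuous paths if and only if $1/\alpha<\min(p,r)$ or $(r,p,q)=(1/\alpha,\infty,\infty)$. In the first case, one also has
\[
\bigl\lVert\bigl(2^{-j}\nu_j([0,T])^\alpha\bigr)_{j\ge0}\bigr\rVert_{\ell^q}\lesssim\norm f_{\Bes}.
\]
\end{theorem}

\paragraph{Young and rough differential equations}
We measure vector fields in the spaces $\Lambda^\gamma_\sigma:=B^\gamma_{\infty,\sigma}(\bbR^d)$. For non-integer $\gamma$, the space $\Lambda^\gamma_\infty$ is the H\"older space $C^\gamma_b$. For integer $\gamma$ it is the Zygmund class, which is strictly larger than $C^{\gamma-1,1}_b$. Level-$N$ rough paths, and their componentwise differences, are measured by
\[
\norm{\bfX}_{\RBes}:=\sum_{k=1}^N\norm{X^{(k)}}_{B^{k\alpha}_{p/k,q/k}} .
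\]
They are assumed to be weakly geometric when $N\ge3$. We write $R_{s,t}=Y_t-Y_s-\phi(Y_s)X^{(1)}_{s,t}$ and
\begin{equation}\label{eq:theta}
\theta:=\begin{cases}0&\text{if }\gamma>1/\alpha,\\[2pt]
\bigl(1-\frac\gamma q-\frac1\sigma\bigr)_+&\text{if }\gamma=1/\alpha.\end{cases}
\end{equation}
Our main result is the following.

\begin{theorem}[cf.\ Section~\ref{sec:Besov}]\label{thm:main}
Let $0<\alpha\le1$, $1/\alpha<p\le\infty$ and $0<q,\sigma\le\infty$. Let $\gamma>1$ satisfy $\gamma\ge1/\alpha$, and let $\lfloor1/\alpha\rfloor\le N\le\gamma$. For all $T,M>0$ there are constants $C,\kappa$, with $\kappa<1$ if $\theta=1$, for which the following holds.

Let $\bfX,\tbfX$ be level-$N$ rough paths and $\phi,\tilde\phi$ be vector fields, with norms at most $M$ in $\RBes$ and $\Lambda^\gamma_\sigma$ respectively. For all $y_0,\tilde y_0$, the corresponding equations \eqref{eq:RDE} have unique solutions $Y,\tilde Y$ on $[0,T]$. If $0<\eps\le1$ and
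\[
\abs{y_0-\tilde y_0}+\norm{\phi-\tilde\phi}_{\Lambda^{\gamma-1}_\sigma}+\norm{\bfX-\tbfX}_{\RBes}\le\eps,
\]
then
\begin{equation}\label{eq:main}
\norm{Y-\tilde Y}_{\sup}+\norm{Y-\tilde Y}_{\Bes}\le C\eps\exp\bigl(\kappa\log^\theta(1/\eps)\bigr).
\end{equation}
If $\gamma>2$, the same bound holds for $\norm{R-\tilde R}_{B^{2\alpha}_{p/2,q/2}}$.
\end{theorem}

For $\theta=0$ this is a Lipschitz estimate. The value $\theta=1$ occurs only for $q=\sigma=\infty$, and then \eqref{eq:main} is a H\"older estimate.

Theorem~\ref{thm:main} contains \cite[Theorems 1.4 and 1.6]{FKZ24}. The case $\gamma>1/\alpha$ is essentially known from \cite{FS22}, so the new content lies on the critical line. There we obtain uniqueness and stability for every $q$, including for Zygmund vector fields, and a Lipschitz estimate whenever $\gamma/q+1/\sigma\ge1$. Theorem~\ref{thm:variation} is the corresponding endpoint result in the variation scale. We do not recover the fact, proved in \cite{FS22}, that no second level is needed when $\alpha=1/2$ and $q\le2$.

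\paragraph{Optimality}
Neither the exponent $\theta$ nor the conditions on $\gamma$ and $p$ can be improved.

\begin{theorem}[cf.\ Section~\ref{sec:sharp}]\label{thm:sharp}
Let $0<\alpha<1$, $0<p,q,\sigma\le\infty$, $N=\lfloor1/\alpha\rfloor$ and $n=d=2$.
\begin{enumerate}[(a)]
\item Let $p>1/\alpha=\gamma$ and $\theta>0$. For every $M>0$ there is $c>0$ with the following property. For all small $\eps>0$, there are a piecewise linear driver with $\norm\bfX_{\RBes}\le M$, a smooth $\phi$ with $\norm\phi_{\Lambda^\gamma_\sigma}\le M$, and two solutions of \eqref{eq:RDE} with $\abs{y_0-\tilde y_0}=\eps$ and
\[
\min\bigl(\norm{Y-\tilde Y}_{\sup},\norm{Y-\tilde Y}_{\Bes}\bigr)\ge\eps\exp\bigl(c\log^\theta(1/\eps)\bigr).
\]
If $\gamma$ is an integer and $\sigma=\infty$, one can also require $\norm\phi_{C^\gamma_b}\le M$.
\item If $0<\gamma<1/\alpha$, then \eqref{eq:RDE} has two distinct solutions for some $\bfX\in\RBes$, $\phi\in\Lambda^\gamma_\sigma$ and $y_0$.
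\item If $p\le1/\alpha$, there are $\phi\in C^\infty_b$ and piecewise linear drivers tending to $0$ in $\RBes$ for which the solutions started at $0$ do not tend to $0$ in $\Bes$.
\end{enumerate}
\end{theorem}

For $\alpha>1/3$, part (b) goes back to Davie \cite[Section 5]{Dav08}. The two theorems together give a complete classification.

\begin{corollary}
Let $0<\alpha<1$, $\gamma>0$, $0<p,q,\sigma\le\infty$, $N=\lfloor1/\alpha\rfloor$ and $n,d\ge2$. The solution map $\bbR^d\times\Lambda^\gamma_\sigma\times\RBes\to\Bes$ is single-valued and continuous if and only if $p>1/\alpha$ and $\gamma\ge1/\alpha$. It is locally Lipschitz if and only if, in addition,
\[
\gamma>\frac1\alpha\qquad\text{or}\qquad\frac\gamma q+\frac1\sigma\ge1 .
\]
For integer $\gamma$, the same holds for $C^{\gamma-1,1}_b$ in place of $\Lambda^\gamma_\infty$.
\end{corollary}

For example, for the class $C^{2,1}_b$ of \cite{FKZ24} and $p>1/\alpha$, the Lipschitz estimate holds precisely when $\alpha>1/3$, or $\alpha=1/3$ and $q\le3$.

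\paragraph{Method}
We match the frequencies of $\phi$ with the oscillations of $\bfX$. On an interval where the driver has size $2^{-j}$, we compare $Y$ with the flow of the part of $\phi$ at frequencies up to $2^j$. After rescaling, this is an equation with smooth coefficients and a driver of unit size, to which the classical theory applies. If the $j$-th Littlewood--Paley piece of $\phi$ has size $b_j2^{-j\gamma}$, we find that a perturbation of size $\eps$ is amplified at most by the factor
\[
C\exp\Bigl(C\sum_{j\le\lceil\log_2(1/\eps)\rceil}b_j2^{-j\gamma}\nu_j([0,T])\Bigr).
\]
The exponent $\theta$ then comes from Theorem~\ref{thm:introVar} and H\"older's inequality.

Several ingredients are borrowed. Stopping a multiscale argument at a scale set by the distance between the two solutions is the idea of Davie's uniqueness proof. Telescoping along flows is standard \cite{Dav08,Bai15}. The numbers $\nu_j$ are a version of the greedy partitions of \cite{CLL13}, and Theorem~\ref{thm:count} is in the spirit of adaptive approximation \cite{BS67} and of jump inequalities \cite{MSZ20}. We also use frequency envelopes \cite{Tao01}, and the observation of \cite{FKZ24} that a difference of rough paths can be encoded as a path in a metric space.

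\subsubsection*{Structure of this paper}
Section~\ref{sec:norms} contains the proof of Theorem~\ref{thm:introVar}. Section~\ref{sec:RP} collects what we need about rough paths and smooth vector fields. In Section~\ref{sec:local} we prove local stability estimates in terms of the numbers $\nu_j$. Section~\ref{sec:Besov} converts them into Theorem~\ref{thm:main} and its variation analogue. The examples behind Theorem~\ref{thm:sharp} are built in Section~\ref{sec:sharp}.

\section{Besov and variation norms}\label{sec:norms}

After a linear change of time, we assume $T=1$ throughout. Implicit constants may depend on the exponents, the dimensions and the bound $M$.

\subsection{Besov norms}

For a function $\chi\ge0$ on $\{0\le s\le t\le1\}$, set
\[
\Omega^\chi_p(t)=\sup_{0<h\le t}\norm{\chi(\cdot,\cdot+h)}_{L^p[0,1-h]},\qquad
\norm\chi_{\Bes}=\norm{t^{-\alpha}\Omega_p^\chi(t)}_{L^q((0,1],\,\mathrm dt/t)} .
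\]
For an interval $I$, let $V^r\chi_I=\sup(\sum_i\chi(t_i,t_{i+1})^r)^{1/r}$, where the supremum is over partitions of $I$. For a vector-valued two-parameter function $A$ we take $\chi=\abs A$. For a path $f$ in a metric space we take $\chi(s,t)=\dist(f_s,f_t)$; then $I\mapsto V^rf_I$ is subadditive for $r\ge1$. Note that
\begin{equation}\label{eq:power}
\norm{\chi^k}_{B^{k\alpha}_{p/k,q/k}}=\norm\chi_{\Bes}^k .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{FKZ24}}]\label{thm:FKZ}
Let $0<\alpha\le1$, $1/\alpha<r\le p\le\infty$ and $0<q\le\infty$. Then \eqref{eq:nested} holds for every continuous path $f$ in a metric space.
\end{theorem}

\noindent Since $V^r$ decreases in $r$, the condition $1/\alpha<r\le p$ can be relaxed to $1/\alpha<\min(p,r)$.

For functions on $\bbR^d$, let $\phi=\sum_{j\ge0}\phi_j$ be the inhomogeneous Littlewood--Paley decomposition, and set
\[
\phi_{\le j}=\sum_{i\le j}\phi_i,\qquad\norm\phi_{\Lambda^\gamma_\sigma}=\bigl\lVert(2^{j\gamma}\norm{\phi_j}_{\sup})_{j\ge0}\bigr\rVert_{\ell^\sigma}.
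\]
We use Bernstein's inequalities $\norm{D^k\phi_j}_{\sup}\lesssim2^{jk}\norm{\phi_j}_{\sup}$ and, for $j\ge1$, $\norm{\phi_j}_{\sup}\lesssim2^{-jk}\norm{D^k\phi}_{\sup}$.

For $\mu>0$, the \emph{$\mu$-envelope} of a sequence $c_j\ge0$ is $b_j=\sup_i2^{-\mu\abs{i-j}}c_i$. It satisfies $c_j\le b_j$ and $b_i\le2^{\mu\abs{i-j}}b_j$, and $\norm b_{\ell^q}\lesssim\norm c_{\ell^q}$ for all $0<q\le\infty$.

\subsection{Counting oscillations}

A \emph{control} is a continuous superadditive function $\omega(s,t)\ge0$. We also write $\omega(I)$ when $I=[s,t]$. If $f$ is continuous and has finite $r$-variation, then $\omega(I)=(V^rf_I)^r$ is a control \cite[Proposition 5.8]{FV10}.

\begin{definition}
Fix a control $\omega$ and $r\in[1,\infty)$. An interval $I$ is \emph{$j$-small} if $\omega(I)\le2^{-jr}$. Let $\Gamma_j(I)$ be a set of least cardinality that cuts $I$ into $j$-small intervals, and let $\nu_j(I)=\#\Gamma_j(I)$. Finally, let
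\[
\rho_j(t)=\sup\{1/\abs I:\ t\in I\subset[0,1],\ \omega(I)\ge2^{-jr}\},\qquad\sup\emptyset=0 .
\]
\end{definition}

The superlevel sets of $\rho_j$ are unions of nondegenerate intervals, so $\rho_j$ is measurable. Cut $I$ from left to right each time $\omega$ reaches $2^{-jr}$. Every piece $I'$ but the last has $\omega(I')=2^{-jr}$, and hence $\int_{I'}\rho_j\ge1$. Therefore
\begin{equation}\label{eq:nu}
\nu_j(I)\le2^{jr}\omega(I),\qquad\nu_j(I)\le\int_I\rho_j .
\end{equation}

\begin{theorem}\label{thm:count}
Let $0<\alpha\le1$, $1/\alpha<\min(p,r)$, $0<q\le\infty$ and $1\le u<\alpha p$. Let $f\in\Bes$ be a continuous path in a metric space. Then $V^rf_{[0,1]}\lesssim\norm f_{\Bes}$, and for $\omega=(V^rf)^r$ we have
\[
\bigl\lVert\bigl(2^{-j}\norm{\rho_j}_{L^u}^\alpha\bigr)_{j\ge0}\bigr\rVert_{\ell^q}\lesssim\norm f_{\Bes}.
\]
\end{theorem}

\begin{proof}
Decreasing $p$ if necessary, we assume $p<\infty$. We also assume that $f$ is not constant. Let
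\[
v_m=\Bigl(2^{-m}\sum_Q(V^rf_Q)^p\Bigr)^{1/p},
\]
where $Q$ runs over the dyadic subintervals of $[0,1]$ of length $h=2^{-m}$. Define $v_m'$ in the same way, omitting the intervals that contain $0$ or $1$. Each remaining $Q$ lies in $[s,s+2h]\subset[0,1]$ for all $s$ in its left neighbour, so $v_m'\le\Omega_p^{V^rf}(2h)$ for $m\ge2$.

By subadditivity and continuity, $V^rf_{[0,h]}\le\sum_{i\ge1}V^rf_{[2^{-i}h,2^{1-i}h]}$, and likewise at the right end. Thus
\[
v_m\le v_m'+2\sum_{i\ge1}2^{i/p}v'_{m+i}\quad(m\ge1),\qquad v_0\le2v_1 .
\]
Since $\alpha>1/p$, Theorem~\ref{thm:FKZ} gives $\norm{(2^{m\alpha}v_m)}_{\ell^q}\lesssim\norm f_{\Bes}$. The term $m=0$ is the first claim.

Let $(a_m)$ be the $\alpha/2$-envelope of $(2^{m\alpha}v_m)$, and put $x_{j,m}=2^{j-m\alpha}a_m\ge2^jv_m$. Suppose that $\rho_j(t)>2^m$. Then the dyadic interval of length $2^{-m}$ containing $t$, or one of its neighbours, has $V^rf\ge2^{-j-1}$. By Chebyshev's inequality, such $t$ form a set of measure $\lesssim\min(1,x_{j,m})^p$. Moreover, $\rho_j\equiv0$ unless $x_{j,0}\ge1$. With $p_0=u/\alpha<p$, we obtain
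\[
\bigl(2^{-j}\norm{\rho_j}_{L^u}^\alpha\bigr)^{p_0}
\lesssim2^{-jp_0}\sum_{m\ge0}2^{mu}\min(1,x_{j,m})^p
=\sum_{m\ge0}\min\bigl(x_{j,m}^{-p_0},x_{j,m}^{p-p_0}\bigr)\,a_m^{p_0}.
\]
We have $x_{j+1,m}=2x_{j,m}$ and $x_{j,m+1}\le2^{-\alpha/2}x_{j,m}$. Hence every positive power of the kernel on the right has uniformly bounded row and column sums. The kernel is therefore bounded on $\ell^{q/p_0}$, by Schur's test if $q\ge p_0$ and by subadditivity of $x\mapsto x^{q/p_0}$ otherwise.
\end{proof}

\subsection{The exact range of the nested estimate}

The next lemma is used again in Section~\ref{sec:lowp}.

\begin{lemma}\label{lem:bumps}
Let $0<\alpha<1$, $p\le1/\alpha$ and $0<\tau\le1/4$. Let $I_1,\dots,I_l$ be consecutive intervals starting at $1/2$, of lengths $\tau_i=2^{-i}\tau$. Put
\[
\chi(s,t)=\sum_i\min\Bigl(1,\frac{t-s}{\tau_i}\Bigr)\bigl(1_{I_i}(s)+1_{I_i}(t)\bigr),\qquad
\chi'(s,t)=1_{\{[s,t]\supset I_1\cup\dots\cup I_l\}} .
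\]
\begin{enumerate}[(i)]
\item If $l=1$, then $\norm\chi_{\Bes}\lesssim\tau^{1/p-\alpha}$.
\item If $\alpha=1/p$ and $q=\infty$, then $\norm\chi_{\Bes}\lesssim1$ uniformly in $l$.
\item We always have $\norm{\chi'}_{\Bes}\gtrsim1$. If $\alpha=1/p$, then $\norm{\chi'}_{\Bes}\gtrsim\log^{1/q}(1/\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Omega^\chi_p(h)^p\lesssim\sum_i\tau_i\min(1,h/\tau_i)^p$. This gives (i), and also (ii) because $p>1$ there. Part (iii) follows from $\Omega_p^{\chi'}(h)\ge(h/2)^{1/p}$ for $2\tau\le h\le1/2$.
\end{proof}

\begin{proposition}\label{prop:range}
Let $0<\alpha<1$ and $1\le r<\infty$. The estimate \eqref{eq:nested} holds if $1/\alpha<\min(p,r)$ or $(r,p,q)=(1/\alpha,\infty,\infty)$. In all other cases it fails, already for real-valued paths.
\end{proposition}

\begin{proof}
The first case is Theorem~\ref{thm:FKZ}. The second follows from $V^{1/\alpha}f_I\lesssim\abs I^\alpha\norm f_{B^\alpha_{\infty,\infty}}$.

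Let $p\le1/\alpha$. Let $f$ consist of a tent of height $1$ on each interval $I_i$ of Lemma~\ref{lem:bumps}. Then $\abs{f_t-f_s}\lesssim\chi(s,t)$ and $V^rf\ge l^{1/r}\chi'$. If $\alpha=1/p$ and $q=\infty$, let $l\to\infty$. Otherwise take $l=1$ and let $\tau\to0$.

Let $p>1/\alpha\ge r$. The path $f_t=\tau^\alpha\sin(2\pi t/\tau)$ has $\norm f_{\Bes}\lesssim1$, while $V^rf_I\gtrsim\tau^\alpha(\abs I/\tau)^{1/r}$ for $\abs I\ge\tau$. Letting $\tau\to0$ refutes \eqref{eq:nested} unless $r=1/\alpha$ and $q=\infty$.

In this last case, let $p<\infty$. Divide $[0,1]$ into $l$ equal intervals, and on the $i$-th one let $f_t=l^{1/p}\tau_i^\alpha\sin(2\pi t/\tau_i)$ with $\tau_i=2^{-i}/l$. Then $\Omega_p^f(h)\lesssim\sum_i\tau_i^\alpha\min(1,h/\tau_i)\lesssim h^\alpha$. For large $l$, however, $V^{1/\alpha}f_I\gtrsim l^{1/p}$ whenever $\abs I=1/2$.
\end{proof}

Theorem~\ref{thm:introVar} follows from Proposition~\ref{prop:range}, Theorem~\ref{thm:count} with $u=1$, and \eqref{eq:nu}.

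\section{Rough paths and smooth vector fields}\label{sec:RP}

\subsection{Rough paths and their differences}

Tensor powers of $\bbR^n$ carry their Euclidean norms. A \emph{level-$N$ rough path} is a continuous map $(s,t)\mapsto\bfX_{s,t}=(1,X^{(1)}_{s,t},\dots,X^{(N)}_{s,t})$ into the truncated tensor algebra such that $\bfX_{s,u}\otimes\bfX_{u,t}=\bfX_{s,t}$. If $N\ge3$, we require it to take values in the free step-$N$ nilpotent group. Piecewise linear paths are lifted by their iterated integrals.

Given two sets of data, $\Delta$ in front of an expression denotes that expression minus its counterpart with tildes. We say that $\bfX,\tbfX$ are \emph{$(\omega,\eps)$-close} if
\[
\abs{X^{(k)}_{s,t}},\ \abs{\tilde X^{(k)}_{s,t}}\le\omega(s,t)^{k/r},\qquad\abs{\Delta X^{(k)}_{s,t}}\le\eps\,\omega(s,t)^{k/r}\qquad(1\le k\le N).
\]
The following lemma carries a construction of \cite[Section 3.2]{FKZ24} over to arbitrary level.

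\begin{lemma}\label{lem:metric}
Let $\eps>0$ and $z_k=\abs{X^{(k)}}+\abs{\tilde X^{(k)}}+\eps^{-1}\abs{\Delta X^{(k)}}$. There is a continuous path $f$ in a metric space such that
\[
\max_{1\le k\le N}z_k(s,t)^{1/k}\le\dist(f_s,f_t)\le C_N\max_{1\le k\le N}z_k(s,t)^{1/k}\qquad(s\le t).
\]
In particular, if $f$ has finite $r$-variation, then $\bfX,\tbfX$ are $(\omega,\eps)$-close for $\omega=(V^rf)^r$.
\end{lemma}

\begin{proof}
Extend both rough paths by $\bfX_{t,s}=\bfX_{s,t}^{-1}$, and put $z_0=1$. For all $s,u,t$, Chen's relation and
\[
\Delta\bfX_{s,t}=\bfX_{s,u}\otimes\Delta\bfX_{u,t}+\Delta\bfX_{s,u}\otimes\tbfX_{u,t}
\]
give $z_k(s,t)\le\sum_{i=0}^kz_i(s,u)z_{k-i}(u,t)$. By the binomial theorem, $\chi=\max_{1\le k\le N}(k!\,z_k)^{1/k}$ satisfies the triangle inequality. Expanding $\bfX^{-1}=\sum_{i=0}^N(1-\bfX)^{\otimes i}$ shows that $\chi(t,s)\le C_N\chi(s,t)$. Hence $\chi(s,t)+\chi(t,s)$ is a continuous pseudometric on $[0,1]$ of the required size. Let $f$ be the quotient map to the associated metric space.
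\end{proof}

\subsection{Equations with smooth vector fields}

Fix $1\le r<N+1$. For $\phi\in C^{N-1}_b$, define $F_1=\phi$ and
\[
F_{k+1}(y)(v_0\otimes\dots\otimes v_k)=D\bigl[F_k(\cdot)(v_1\otimes\dots\otimes v_k)\bigr](y)\,\phi(y)v_0,\qquad
\calE^\phi_{s,t}(y)=y+\sum_{k=1}^NF_k(y)X^{(k)}_{s,t}.
\]
We use Davie's notion of solution.

\begin{definition}\label{def:sol}
A continuous path $Y$ with $Y_0=y_0$ solves \eqref{eq:RDE} if there are a control $\varpi$ and $a>1$ such that $\abs{Y_t-\calE^\phi_{s,t}(Y_s)}\le\varpi(s,t)^a$ whenever $t-s$ is small enough.
\end{definition}

This notion is compatible with affine changes of variables and with products of equations. It only involves $\phi$ near the trajectory. We need the following classical facts.

\begin{proposition}\label{prop:classical}
Let $\bfX,\tbfX$ be $(\omega,\eps)$-close, and let $\psi,\tilde\psi$ have $C^{N+2}_b$ norms at most $A$. The corresponding equations have unique solutions $U,\tilde U$ for every initial time and point. If $\omega(s,t)\le1$, then the following estimates hold.
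\begin{enumerate}[(a)]
\item For $\max(r,N)<\beta<N+1$, we have $\abs{U_t-\calE^\psi_{s,t}(U_s)}\le C\omega(s,t)^{\beta/\max(r,N)}$, where $C$ depends on $\psi$ only through a bound for $\norm\psi_{C^{\beta-1}_b}$.
\item We have $\sup_{[s,t]}\abs{\Delta U}\le C_A\bigl(\abs{\Delta U_s}+\norm{\Delta\psi}_{C^{N+2}_b}+\eps\bigr)$.
\end{enumerate}
\end{proposition}

For weakly geometric rough paths this is \cite[Corollary 10.15 and Theorem 10.26]{FV10}, used with the variation exponent $\max(r,N)$. For general level-$2$ rough paths, see \cite[Section 3]{Dav08} and \cite[Theorem 8.5]{FH20}. The latter applies after a time change, and the dependence on $\psi$ is obtained from it by adjoining a parameter as a constant coordinate.

Fix an interval $I$ with $\omega(I)\le1$. Let $\calS(\psi)$ be the terminal value of the solution on $I$ that has vector field $\psi$, is driven by $\bfX$ and starts from $0$. Its counterpart with a tilde is driven by $\tbfX$.

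\begin{lemma}[Second differences]\label{lem:second}
Let $\bfX,\tbfX$ be $(\omega,\eps)$-close. Let $\psi_0,\psi_1,\tilde\psi_0,\tilde\psi_1$ have $C^{N+3}_b$ norms at most $A$, and let $0<\eta\le A$. Then
\[
\bigl\lvert\Delta[\calS(\psi_0+\eta\psi_1)-\calS(\psi_0)]\bigr\rvert\le C_A\,\eta\,\bigl(\norm{\Delta\psi_0}_{C^{N+3}_b}+\norm{\Delta\psi_1}_{C^{N+3}_b}+\eps\bigr).
\]
\end{lemma}

\begin{proof}
Let $U$ and $U+\eta Z$ be the solutions for $\psi_0$ and $\psi_0+\eta\psi_1$. By Proposition~\ref{prop:classical}(b), $Z$ and $\tilde Z$ are bounded in terms of $A$. The pair $(U,Z)$ solves the equation with vector field
\[
(u,z)\mapsto\Bigl(\psi_0(u),\ \int_0^1D\psi_0(u+t\eta z)z\dif t+\psi_1(u+\eta z)\Bigr),
\]
which we may multiply by a fixed cutoff function of $z$. The result depends linearly on $(\psi_0,\psi_1)$, and this dependence is bounded from $C^{N+3}_b$ to $C^{N+2}_b$ uniformly in $\eta$. Now apply Proposition~\ref{prop:classical}(b) to $(U,Z)$ and $(\tilde U,\tilde Z)$.
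\end{proof}

\section{Local stability estimates for RDEs}\label{sec:local}

Throughout this section, let $\gamma>1$, $N\le\gamma$, $1\le r<N+1$ and $0<\eps\le1$. Put $\mu=(N+1-r)/2$, so that
\begin{equation}\label{eq:mu}
\mu<\gamma,\qquad\mu+r<\gamma+1 .
\end{equation}
We assume that $\bfX,\tbfX$ are $(\omega,\eps)$-close, and that there are numbers $0<b_j\lesssim1$ with
\begin{equation}\label{eq:envelope}
\norm{\phi_j}_{\sup},\ \norm{\tilde\phi_j}_{\sup}\le b_j2^{-j\gamma},\qquad
\norm{\Delta\phi_j}_{\sup}\le\eps b_j2^{-j(\gamma-1)},\qquad b_i\le2^{\mu\abs{i-j}}b_j .
\end{equation}
Constants may depend on the bound for $(b_j)$, but not on $\omega$ or $\eps$.

\subsection{Flows of the truncated vector fields}

For $I=[s,t]$, let $\Phi^j_I(y)$ be the value at time $t$ of the solution with vector field $\phi_{\le j}$ that starts from $y$ at time $s$.

\begin{lemma}\label{lem:flows}
Let $I$ be $j$-small, let $y,\tilde y,z\in\bbR^d$, and put $\tilde z=z$ and $\delta=\abs{y-\tilde y}+\eps$. Then
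\begin{align}
\abs{\Delta[\Phi^j_I(y)-y]}&\lesssim2^{-j}\delta,\label{eq:F1}\\
\abs{\Phi^{j+1}_I(y)-\Phi^j_I(y)}&\lesssim b_j2^{-j(\gamma+1)},\label{eq:F2}\\
\abs{\Delta[\Phi^{j+1}_I(y)-\Phi^j_I(y)]}&\lesssim b_j2^{-j\gamma}\delta,\label{eq:F3}\\
\abs{\Delta[\Phi^j_I(y+z)-\Phi^j_I(y)]}&\lesssim\abs z\delta,\label{eq:F4}\\
\abs{\Delta[\Phi^j_I(y)-y-\phi(y)X^{(1)}_{s,t}]}&\lesssim2^{-2j}\delta\qquad\text{if }\gamma>2.\label{eq:F5}
\end{align}
Moreover, $\Phi^j_I$ and $\tilde\Phi^j_I$ have Lipschitz constant at most $1+C2^{-j}$.
\end{lemma}

\begin{proof}
The dilated rough paths $(2^{jk}X^{(k)})_k$ and $(2^{jk}\tilde X^{(k)})_k$ are $(2^{jr}\omega,\eps)$-close, and $2^{jr}\omega(I)\le1$. Let $\calS$ refer to them. Then
\[
\Phi^j_I(y)=y+2^{-j}\calS(\psi),\qquad\psi=\phi_{\le j}(y+2^{-j}\,\cdot\,).
\]
In this proof, $\norm\cdot$ is the $C^{N+3}_b$ norm. For $i\le j+1$ and $k\in\{0,1\}$, Bernstein's inequality and \eqref{eq:envelope} give
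\begin{equation}\label{eq:pieces}
\norm{(D^k\phi_i)(y+2^{-j}\cdot)}\lesssim b_i2^{i(k-\gamma)},\qquad
\norm{\Delta[(D^k\phi_i)(y+2^{-j}\cdot)]}\lesssim b_i2^{i(k+1-\gamma)}\delta .
\end{equation}
As $\gamma>1$, it follows that $\norm\psi\lesssim1$ and $\norm{\Delta\psi}\lesssim\delta$. Proposition~\ref{prop:classical}(b) gives \eqref{eq:F1}. The Lipschitz bound follows by applying \eqref{eq:F1} to two copies of the same equation and letting $\eps\to0$.

Next, let $\eta=b_j2^{-j\gamma}$ and $\psi_1=\eta^{-1}\phi_{j+1}(y+2^{-j}\cdot)$. Then $\norm{\psi_1}\lesssim1$, $\norm{\Delta\psi_1}\lesssim2^j\delta$ and $\Phi^{j+1}_I(y)=y+2^{-j}\calS(\psi+\eta\psi_1)$. So Proposition~\ref{prop:classical}(b) gives \eqref{eq:F2}, and Lemma~\ref{lem:second} gives \eqref{eq:F3}.

For \eqref{eq:F4} we may assume $0<\abs z\le1$, by subdividing the segment from $0$ to $z$. Let $\eta=\abs z$ and
\[
\psi_1=\int_0^1(D\phi_{\le j})(y+uz+2^{-j}\cdot)\frac z{\abs z}\dif u .
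\]
Then $\Phi^j_I(y+z)=y+z+2^{-j}\calS(\psi+\eta\psi_1)$. By \eqref{eq:pieces}, $\norm{\psi_1}\lesssim1$ and $\norm{\Delta\psi_1}\lesssim\delta\sum_{i\le j}2^{i(2-\gamma)}\lesssim2^j\delta$, so Lemma~\ref{lem:second} applies again.

Finally, let $\gamma>2$. By Proposition~\ref{prop:classical}(b), applied with the zero field for comparison, the rescaled trajectories stay in a fixed ball. Let $\zeta$ be a cutoff function equal to $1$ near this ball. Take the constant field $\psi_0=\phi_{\le j}(y)$, together with $\eta=2^{-j}$ and $\psi_1=2^j\zeta\,(\psi-\psi_0)$. By \eqref{eq:pieces} with $k=1$, we have $\norm{\psi_1}\lesssim1$ and $\norm{\Delta\psi_1}\lesssim\delta$. Since $\calS(\psi_0)=2^j\psi_0X^{(1)}_{s,t}$, Lemma~\ref{lem:second} gives \eqref{eq:F5} with $\phi_{\le j}(y)$ in place of $\phi(y)$. The remaining term satisfies $\abs{\Delta[(\phi-\phi_{\le j})(y)X^{(1)}_{s,t}]}\lesssim2^{-j\gamma}\delta$.
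\end{proof}

\subsection{A priori estimate}

For a solution $Y$ of \eqref{eq:RDE} and $I=[s,t]$, define
\[
e^j_I=Y_t-\Phi^j_I(Y_s).
\]
Let $I$ be divided into intervals $I_i=[t_{i-1},t_i]$, and write $\Psi_i=\Phi^k_{[t_i,t]}$. Telescoping and the flow property give
\begin{equation}\label{eq:telescope}
e^k_I=\sum_i\bigl[\Psi_i(Y_{t_i})-\Psi_i(Y_{t_i}-e^k_{I_i})\bigr],\qquad
e^k_{I_i}=e^{k+1}_{I_i}+(\Phi^{k+1}_{I_i}-\Phi^k_{I_i})(Y_{t_{i-1}}).
\end{equation}

\begin{proposition}\label{prop:apriori}
Equation \eqref{eq:RDE} has a solution. Every solution satisfies $\abs{e^j_I}\lesssim b_j2^{-j(\gamma+1)}$ on every $j$-small interval $I$.
\end{proposition}

\begin{proof}
Fix $\beta$ as in Proposition~\ref{prop:classical}(a), and let $a'=\beta/\max(r,N)>1$. Since $\beta-1<\gamma$, the fields $\phi_{\le k}$ are bounded in $C^{\beta-1}_b$, and they converge to $\phi$ in $C^{N-1}_b$. The corresponding solutions satisfy the estimate in (a) uniformly in $k$. They are therefore equicontinuous, and every limit point solves \eqref{eq:RDE}.

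Now let $Y$ be any solution. For $k\ge j$, let $P_k$ be the partition of $I$ given by the sets $\Gamma_i(I)$, $j<i\le k$, together with the points that divide $I$ into $2^{k-j}$ equal parts. These partitions are nested and their mesh tends to $0$. The intervals of $P_k$ are $k$-small, and by \eqref{eq:nu} their number is $\#P_k\lesssim2^{(k-j)r}$.

Put $A_k=\sum_{I'\in P_k}\abs{e^k_{I'}}$. Apply \eqref{eq:telescope} to each interval of $P_k$, divided according to $P_{k+1}$. The Lipschitz bound in Lemma~\ref{lem:flows} and \eqref{eq:F2} give
\begin{equation}\label{eq:recA}
A_k\le(1+C2^{-k})A_{k+1}+Cb_k2^{-k(\gamma+1)}\#P_{k+1}.
\end{equation}

We claim that $A_k\to0$. On a $k$-small interval $I'$ we have
\[
\norm{\calE^\phi_{I'}-\calE^{\phi_{\le k}}_{I'}}_{\sup}\lesssim\sum_{i=1}^N2^{-ki}\norm{\phi-\phi_{\le k}}_{C^{i-1}_b}\lesssim2^{-k(\gamma+1)}.
\]
Hence, for large $k$ and $I'\in P_k$, Definition~\ref{def:sol} and Proposition~\ref{prop:classical}(a) give
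\[
\abs{e^k_{I'}}\lesssim\varpi(I')^a+2^{-k(\gamma+1)}+\omega(I')^{a'} .
\]
The sum over $P_k$ tends to $0$ because $a,a'>1$ and $r<\gamma+1$.

Since $\prod_k(1+C2^{-k})<\infty$, iterating \eqref{eq:recA} and using \eqref{eq:mu} yields
\[
\abs{e^j_I}=A_j\lesssim\sum_{k\ge j}b_k2^{-k(\gamma+1)}2^{(k-j)r}\lesssim b_j2^{-j(\gamma+1)}.\qedhere
\]
\end{proof}

\subsection{Dependence on data}

Let $Y,\tilde Y$ be any solutions of the two equations. For an interval $I$ and an integer $J\ge0$, put
\[
\delta_I=\eps+\sup_I\abs{\Delta Y},\qquad W_J(I)=\sum_{j=0}^Jb_j2^{-j\gamma}\nu_j(I).
\]

\begin{lemma}\label{lem:key}
Let $2^{-J}\le\eps$ and let $I$ be $j$-small. Then $\abs{\Delta e^j_I}\lesssim\delta_I\bigl(2^{-j\gamma}+W_J(I)\bigr)$.
\end{lemma}

\begin{proof}
If $j\ge J$, this follows from Proposition~\ref{prop:apriori}, since $2^{-j}\le\delta_I$.

Let $j<J$. This time, let $P_k$ be the partition of $I$ given only by the sets $\Gamma_i(I)$, $j<i\le k$, and put $D_k=\sum_{I'\in P_k}\abs{\Delta e^k_{I'}}$. Apply \eqref{eq:telescope} for both solutions to an interval of $P_k$, divided according to $P_{k+1}$. With $e=e^k_{I_i}$, $y=Y_{t_i}$ and $\Psi=\Psi_i$, the difference of the $i$-th summands is
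\[
\bigl[\Psi(y)-\Psi(y-e)-\tilde\Psi(\tilde y)+\tilde\Psi(\tilde y-e)\bigr]+\bigl[\tilde\Psi(\tilde y-\tilde e)-\tilde\Psi(\tilde y-e)\bigr].
\]
By \eqref{eq:F4} and Proposition~\ref{prop:apriori}, the first bracket is $O(b_k2^{-k(\gamma+1)}\delta_I)$. The second has norm at most $(1+C2^{-k})\abs{e-\tilde e}$. By \eqref{eq:F3},
\[
\abs{e-\tilde e}\le\abs{\Delta e^{k+1}_{I_i}}+Cb_k2^{-k\gamma}\delta_I .
\]
Altogether,
\[
D_k\le(1+C2^{-k})D_{k+1}+Cb_k2^{-k\gamma}\delta_I\,\#P_{k+1}.
\]
We stop this recursion at $k=J$, where Proposition~\ref{prop:apriori} and $2^{-J}\le\delta_I$ give $D_J\lesssim b_J2^{-J\gamma}\delta_I\,\#P_J$. Hence
\[
\abs{\Delta e^j_I}=D_j\lesssim\delta_I\sum_{k=j}^Jb_k2^{-k\gamma}\,\#P_k\le\delta_I\sum_{k=j}^Jb_k2^{-k\gamma}\Bigl(1+\sum_{j<i\le k}\nu_i(I)\Bigr).
\]
Since $\mu<\gamma$, we have $\sum_{k\ge i}b_k2^{-k\gamma}\lesssim b_i2^{-i\gamma}$. Exchanging the two sums finishes the proof.
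\end{proof}

We can now prove the main result of this section.

\begin{theorem}[Local stability]\label{thm:local}
Let $2^{-J}\le\eps$. For every interval $I=[s,t]$,
\begin{align}
\abs{\Delta(Y_t-Y_s)}&\lesssim\delta_I\bigl(\omega(I)^{1/r}+W_J(I)\bigr),\label{eq:locY}\\
\abs{\Delta R_{s,t}}&\lesssim\delta_I\bigl(\omega(I)^{2/r}+W_J(I)\bigr)\qquad\text{if }\gamma>2,\label{eq:locR}\\
\delta_I&\le(\abs{\Delta Y_s}+\eps)\exp\bigl(C(1+\omega(I)+W_J(I))\bigr).\label{eq:gronwall}
\end{align}
\end{theorem}

\begin{proof}
The first two estimates are trivial if $\omega(I)>1$. Otherwise, combine Lemma~\ref{lem:key} with \eqref{eq:F1} or \eqref{eq:F5}, and take the infimum over those $j$ for which $I$ is $j$-small.

Let $C_0$ be the constant in \eqref{eq:locY}, and fix $j_0$ with $C_02^{-j_0}\le1/4$. For each $j\le J$, place a mass $b_j2^{-j\gamma}$ at every point of $\Gamma_j(I)$. The total mass is $W_J(I)$. For $I'\subset I$, the minimality of $\nu_j(I')$ shows that $W_J(I')$ is at most the mass of the interior of $I'$.

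We can cut $I$ at no more than $4C_0W_J(I)$ points so that the interior of each piece has mass at most $1/(4C_0)$. Cut also at the points of $\Gamma_{j_0}(I)$. On each resulting piece $I'=[s',t']$, applying \eqref{eq:locY} to the intervals $[s',u]\subset I'$ gives
\[
\delta_{I'}\le\abs{\Delta Y_{s'}}+\eps+\tfrac12\delta_{I'}.
\]
Thus $\abs{\Delta Y}+\eps$ at most doubles on each piece. There are at most $1+2^{j_0r}\omega(I)+4C_0W_J(I)$ pieces, which proves \eqref{eq:gronwall}.
\end{proof}

\section{Stability estimates in the Besov and variation settings}\label{sec:Besov}

\subsection{Besov drivers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r$ with $1/\alpha<r<\min(p,N+1)$, and with $r<\gamma$ if $\gamma>1/\alpha$. Let $f$ be the path from Lemma~\ref{lem:metric}. By \eqref{eq:power}, $\norm f_{\Bes}\lesssim1$. For $\omega=(V^rf)^r$, Theorems~\ref{thm:FKZ} and~\ref{thm:count} give
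\begin{equation}\label{eq:omega}
\omega(0,1)\lesssim1,\qquad\norm{\omega^{k/r}}_{B^{k\alpha}_{p/k,q/k}}\lesssim1 .
\end{equation}
Here and below, $k\in\{1,2\}$ and $k<\gamma$.

We may assume that $\phi,\tilde\phi$ are not both zero. Let $(b_j)$ be the $\mu$-envelope of
\[
2^{j\gamma}\bigl(\norm{\phi_j}_{\sup}+\norm{\tilde\phi_j}_{\sup}\bigr)+\eps^{-1}2^{j(\gamma-1)}\norm{\Delta\phi_j}_{\sup}.
\]
Then $\norm b_{\ell^\sigma}\lesssim1$, and the assumptions of Section~\ref{sec:local} hold. In particular, solutions exist. We prove \eqref{eq:main} for arbitrary solutions. Uniqueness then follows by taking equal data and letting $\eps\to0$.

\emph{Step 1: bounds for $W_J$.} We claim that, for every $J$,
\begin{equation}\label{eq:Wbound}
W_J([0,1])+\norm{W_J}_{B^{k\alpha}_{p/k,q/k}}\lesssim(J+1)^\theta .
\end{equation}
Suppose first that $\gamma>1/\alpha$. We have $\nu_j(I)=0$ unless $2^{jr}\omega(I)>1$. So \eqref{eq:nu} and $r<\gamma$ give $W_J\lesssim\omega^{\gamma/r}\lesssim\omega^{k/r}$, and \eqref{eq:omega} applies.

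Now let $\gamma=1/\alpha$. As $u\uparrow\alpha p$, the number $1-1/u+k/p-k\alpha$ tends to $(\gamma-k)(\alpha-1/p)>0$. Fix $u\in(1,\alpha p)$ for which it is positive. By \eqref{eq:nu},
\[
W_J(I)\le\int_Iw_J,\qquad w_J=\sum_{j\le J}b_j2^{-j\gamma}\rho_j .
\]
By Theorem~\ref{thm:count}, the sequence $(2^{-j\gamma}\norm{\rho_j}_{L^u})_j$ is bounded in $\ell^{q/\gamma}$. H\"older's inequality in $j$ therefore gives
\begin{equation}\label{eq:w}
\norm{w_J}_{L^u}\lesssim(J+1)^\theta .
\end{equation}
Since $u<p/k$, Young's convolution inequality shows that $\Omega^{W_J}_{p/k}(h)\le h^{1-1/u+k/p}\norm{w_J}_{L^u}$. The exponent of $h$ exceeds $k\alpha$, and \eqref{eq:Wbound} follows.

\emph{Step 2: reduction to the supremum norm.} Take $J=\lceil\log_2(1/\eps)\rceil$. By \eqref{eq:locY}, \eqref{eq:omega} and \eqref{eq:Wbound},
\begin{equation}\label{eq:reduce}
\norm{\Delta Y}_{\Bes}\lesssim(J+1)^\theta\,\delta_{[0,1]}.
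\end{equation}
If $\gamma>2$, then \eqref{eq:locR} gives the same bound for $\norm{\Delta R}_{B^{2\alpha}_{p/2,q/2}}$. By \eqref{eq:gronwall}, we have $\delta_{[0,1]}\lesssim\eps\exp(C(J+1)^\theta)$. This proves the theorem for $\theta<1$.

\emph{Step 3: the case $\theta=1$.} The assumptions of Section~\ref{sec:local} remain true, with the same $\omega$ and $(b_j)$, when $\eps$ is replaced by any $\eps'\in[\eps,1]$. By \eqref{eq:w}, $W_{J'}(I)\lesssim\abs I^{1-1/u}(J'+1)$ for every $J'$. Apply \eqref{eq:gronwall} with $J'=\lceil\log_2(1/\eps')\rceil$. We find an integer $l$, independent of $\eps$ and $\eps'$, such that on every interval $I=[s,s+1/l]$
\[
\sup_I\abs{\Delta Y}\lesssim(\abs{\Delta Y_s}+\eps')\,(\eps')^{-1/2}.
\]
Use this on $[(i-1)/l,i/l]$ with $\eps'=\eps^{2^{1-i}}$, for $i=1,\dots,l$ in turn. We obtain $\delta_{[0,1]}\lesssim\eps^{2^{-l}}$. Together with \eqref{eq:reduce}, this gives \eqref{eq:main} with $\kappa=1-2^{-l-1}$.
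\end{proof}

\begin{remark}
The Brownian rough path lies almost surely in $\mathbf B^{1/2}_{p,\infty}$ for finite $p$ \cite{FS22}. So, outside a single null set, \eqref{eq:RDE} has a unique solution for every $\phi$ in the Zygmund class $\Lambda^2_\infty$, and a Lipschitz flow for every $\phi\in\Lambda^2_1$. Uniqueness for all $\phi\in C^{1,1}$ is due to Davie \cite[Section 4]{Dav08}.
\end{remark}

\subsection{Drivers of finite $r$-variation}

\begin{theorem}\label{thm:variation}
Let $r>1$, $N=\lfloor r\rfloor$ and $\theta=(1-1/\sigma)_+$. Write $\norm\bfX_{V^r}=\sum_{k=1}^NV^{r/k}X^{(k)}_{[0,1]}$. Suppose that $\bfX,\tbfX$ and $\phi,\tilde\phi$ have norms at most $M$ in $V^r$ and $\Lambda^r_\sigma$ respectively. Then the solutions $Y,\tilde Y$ exist and are unique. If $0<\eps\le1$ and $\abs{\Delta y_0}+\norm{\Delta\phi}_{\Lambda^{r-1}_\sigma}+\norm{\Delta\bfX}_{V^r}\le\eps$, then
\[
V^r(\Delta Y)_{[0,1]}\le C\eps\exp\bigl(\kappa\log^\theta(1/\eps)\bigr),
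\]
with $\kappa<1$ if $\theta=1$. For $n,d\ge2$, the exponent $\theta$ is optimal.
\end{theorem}

\begin{proof}
The path $f$ from Lemma~\ref{lem:metric} satisfies $V^rf_{[0,1]}\lesssim1$. Apply Section~\ref{sec:local} with $\gamma=r$, $\omega=(V^rf)^r$ and $(b_j)$ as above. By \eqref{eq:nu},
\[
W_J(I)\le\omega(I)\sum_{j\le J}b_j\lesssim(J+1)^\theta\omega(I).
\]
Thus \eqref{eq:locY} gives $V^r(\Delta Y)_{[0,1]}\lesssim(J+1)^\theta\delta_{[0,1]}$. We bound $\delta_{[0,1]}$ as in Steps 2 and 3, using intervals on which $\omega$ is small in place of short intervals. Optimality follows from Theorem~\ref{thm:sharp}(a) with $\alpha=1/r$ and $p=q=\infty$.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

In this section $0<\alpha<1$, $N=\lfloor1/\alpha\rfloor$, and $X=(X^1,X^2)$ is a planar path. All examples use vector fields of the form
\begin{equation}\label{eq:field}
\phi(x,z)v=(v_1,\,g(x,z)v_2).
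\end{equation}
Their solutions are $Y=(X^1,Z)$, where $dZ=g(X^1,Z)\,dX^2$. We write $\nabla_\lambda h(x)=h(x+\lambda)-h(x)$ and $[\mathbf x]=\max_{1\le k\le N}(k!\abs{x^{(k)}})^{1/k}$. The functional $[\,\cdot\,]$ is subadditive under the tensor product, and on the signature of a path it is bounded by the length of that path.

\subsection{A loop with trivial signature}

Let $\mathsf a$ and $\mathsf b$ be the unit steps to the right and upwards. Define lattice paths starting at the origin by the iterated commutators
\[
\mathsf w_0=\mathsf b,\qquad\mathsf w_{k+1}=\mathsf a\,\mathsf w_k\,\mathsf a^{-1}\mathsf w_k^{-1}.
\]

\begin{lemma}\label{lem:loop}
The path $\mathsf w=\mathsf w_N$ is closed, lies in $[0,N]\times[0,1]$, and has trivial level-$N$ signature. Exactly one of its edges lies on the line $x_1=N$, and this edge points upwards. If $\lambda\mathsf w$ is started at a point with first coordinate $\xi$, then $\oint h(x_1)\dif x_2=\lambda\nabla^N_\lambda h(\xi)$.
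\end{lemma}

\begin{proof}
The path $\mathsf w_1$ is the boundary of the unit square, so the claims hold for $N=1$. For $k\ge1$, the path $\mathsf w_{k+1}$ consists of two horizontal edges, a copy of $\mathsf w_k$ shifted one step to the right, and a reversed copy of $\mathsf w_k$. If $\mathbf x-1$ has only terms of degree $\ge k+1$, then a group commutator involving $\mathbf x$ differs from $1$ only in degrees $\ge k+2$. The claims follow by induction.
\end{proof}

\subsection{The modulus on the critical line}

Let $\gamma=1/\alpha$, and let $\ell$ be the number of edges of $\mathsf w$. Fix an integer $K\ge4(N+1)!$ with $K^\gamma\ge8K+4\ell$. Let $n^-\le K^\gamma<n^+$ be consecutive elements of $K+\ell\mathbb N$. Define $L_0=1$ and $L_j=n_jL_{j-1}$, where $n_j=n^+$ if $L_{j-1}\le K^{(j-1)\gamma}$ and $n_j=n^-$ otherwise. By induction,
\[
\tfrac12K^{j\gamma}\le L_j\le2K^{j\gamma},\qquad n_j\ge4K .
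\]

Let $J\ge1$, $0<a\le1$ and $\lambda_j=aK^{-j}$. We construct lattice paths of generations $j=0,\dots,J$, where generation $j$ has $L_j$ edges of length $\lambda_j$. The \emph{base point} of an edge is its left or lower endpoint.

Generation $0$ is the segment from $(0,0)$ to $(a,0)$. To obtain generation $j$, cut each edge of generation $j-1$ into $K$ equal edges, and insert $(n_j-K)/\ell$ copies of $\lambda_j\mathsf w$ at its base point. Each copy may be run in either direction. We call the resulting $n_j$ edges the \emph{children} of the original edge. Let $X$ run through generation $J$ at constant speed during $[0,1]$.

Choose a chain of edges at random, each one a uniformly chosen child of the previous one. Let $\xi_j$ be the first coordinate of the base point in generation $j$. Then
\[
\xi_j=a\sum_{i=1}^jd_iK^{-i},\qquad d_i\in\{0,\dots,K-1\},\qquad\mathbb P(d_i\le N)\ge\tfrac34 .
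\]
The last bound holds because at least three quarters of the children belong to loops. The law of $(\xi_j)$ does not depend on the directions of the loops. For $h:\bbR\to\bbR$, define
\[
Q(h)=\sum_{j=1}^J\lambda_j^{1-\gamma}\,\bbE\abs{\nabla^N_{\lambda_j}h(\xi_{j-1})}.
\]

\begin{lemma}[The driver]\label{lem:driver}
For every choice of directions, $\norm{[\bfX]}_{\Bes}\lesssim aJ^{1/q}$. For every continuous $h$, the directions can be chosen so that $\int_0^1h(X^1)\dif X^2\gtrsim a^\gamma Q(h)$.
\end{lemma}

\begin{proof}
An edge of generation $i$ corresponds to a time interval of length $1/L_i$. By Lemma~\ref{lem:loop}, the signature of $X$ over this interval is that of the edge, so $[\bfX]\le\lambda_i$ there. An interval $[s,t]$ with $t-s\le1/L_j$ is a union of at most $2n^+$ such intervals from each generation $i\in[j,J]$ and at most two parts of edges of generation $J$. Hence $[\bfX_{s,t}]\lesssim\lambda_j$. Since $X$ has speed $\lambda_JL_J$, we get
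\[
[\bfX_{s,t}]\lesssim a\min\bigl((t-s)^\alpha,\,L_J^{1-\alpha}(t-s)\bigr).
\]
As $\log L_J\lesssim J$, the first claim follows.

The integral over generation $0$ vanishes, so $\int_0^1h(X^1)\dif X^2$ is the sum of the integrals over all inserted loops. Direct each loop so that its integral is nonnegative. By Lemma~\ref{lem:loop}, the sum is then
\[
\sum_{j=1}^J\frac{n_j-K}\ell\,L_{j-1}\lambda_j\,\bbE\abs{\nabla^N_{\lambda_j}h(\xi_{j-1})}.
\]
It remains to note that $(n_j-K)L_{j-1}\gtrsim K^{j\gamma}=a^\gamma\lambda_j^{-\gamma}$.
\end{proof}

\begin{lemma}[The integrand]\label{lem:integrand}
Uniformly in $a$ and $J$, the following hold.
\begin{enumerate}[(i)]
\item There is $h$ with $\norm h_{\Lambda^{\gamma-1}_\sigma}\lesssim1$ and $Q(h)\gtrsim J^{1-1/\sigma}$.
\item If $\gamma=N$, there is $h$ with $\norm h_{W^{N-1,\infty}}\lesssim1$ and $Q(h)\gtrsim J$.
\end{enumerate}
\end{lemma}

\begin{proof}
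(i) Let $G$ be smooth and $K$-periodic, with $G(N)=1$ and $G=0$ at the other integers in $[0,K)$. For signs $s_j$ to be chosen, put
\[
h(x)=J^{-1/\sigma}\sum_{j=1}^Js_j\lambda_j^{\gamma-1}G(x/\lambda_j).
\]
By Bernstein's inequality,
\[
2^{i(\gamma-1)}\norm{h_i}_{\sup}\lesssim J^{-1/\sigma}\sum_{j=1}^J(2^i\lambda_j)^{\gamma-1}\min\bigl(1,(2^i\lambda_j)^{-N-1}\bigr).
\]
The sum is bounded, and it decays geometrically outside a range of $O(J)$ values of $i$. This gives the norm bound.

Since $\xi_{j-1}\in K\lambda_j\mathbb Z$, the $j$-th term of $h$ contributes $s_jJ^{-1/\sigma}\lambda_j^{\gamma-1}$ to $\nabla^N_{\lambda_j}h(\xi_{j-1})$. The later terms vanish on $\lambda_j\mathbb Z$ and contribute nothing. By the inequality $\abs{A+B}+\abs{A-B}\ge2\abs B$, we can choose $s_1,s_2,\dots$ in turn so that each term of $Q(h)$ is at least $J^{-1/\sigma}$.

(ii) Here $N\ge2$. We need a bounded function that oscillates near $\xi_J$ at a positive proportion of the scales. Such a function exists because the digits of $\xi_J/a$ are far from uniformly distributed.

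Given digits $d_1,d_2,\dots$, let $S_0=0$, and let $S_j-S_{j-1}$ be $1$ if $d_j\le N$ and $-1$ otherwise. Call $j\ge0$ a \emph{record} if $S_j>S_i$ for all $i<j$. For the base-$K$ digits of a uniformly distributed $x\in[0,1)$, the process $S$ is a random walk that steps up with probability $\pi_0=(N+1)/K<1/2$. A given record is followed by another one with conditional probability $\pi_0/(1-\pi_0)\le2\pi_0$. In particular, almost every $x$ has a last record $j^*$.

Put $H(x)=1$ if $j^*\ge1$ and $d_{j^*}=0$, and $H(x)=0$ otherwise. Integrating $N-1$ times and multiplying by a cutoff function, we find $h$ with $\norm h_{W^{N-1,\infty}}\lesssim1$ and $h^{(N-1)}(x)=H(x/a)$ on $[0,a)$. Let $B$ be the density of the sum of $N-1$ independent uniform variables on $[0,1]$. Then $0\le B\le1$, $\int_0^1B=1/(N-1)!$, and
\[
\lambda_j^{1-N}\nabla^N_{\lambda_j}h(\xi_{j-1})=\int_0^Nh^{(N-1)}(\xi_{j-1}+\lambda_ju)\bigl(B(u-1)-B(u)\bigr)\dif u .
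\]
Suppose that $j-1$ is a record for the digits of $\xi_{j-1}/a$. For $0\le u<N$, the point $(\xi_{j-1}+\lambda_ju)/a$ then has a record at $j$, with digit $\lfloor u\rfloor$. Hence $h^{(N-1)}(\xi_{j-1}+\lambda_ju)=1_{[0,1)}(u)$ outside a set of measure at most $2N\pi_0\le1/(2(N-1)!)$. The integral therefore has absolute value at least $1/(2(N-1)!)$.

The number of records among $0,\dots,J-1$ is at least $1+S_{J-1}$. For the digits of $\xi_J/a$, this has expectation at least $J/2$. So $Q(h)\gtrsim J$.
\end{proof}

Fix $\zeta\in C_c^\infty((-2,2))$ with $\zeta(z)=z$ for $\abs z\le1$.

\begin{lemma}[The vector field]\label{lem:extension}
For $m\ge0$, let $g(x,z)=\sum_{i=0}^m2^{-i}\zeta(2^iz)h_i(x)$. Then $g$ is smooth, and $g(x,z)=z\,h_{\le m}(x)$ for $\abs z\le2^{-m}$. Uniformly in $m$, we have $\norm g_{\Lambda^\gamma_\sigma}\lesssim\norm h_{\Lambda^{\gamma-1}_\sigma}$ and, if $\gamma=N$, also $\norm g_{C^N_b}\lesssim\norm h_{W^{N-1,\infty}}$.
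\end{lemma}

\begin{proof}
The derivatives of order $k$ of the $i$-th term are $O(2^{i(k-1)}\norm{h_i}_{\sup})$. Its $l$-th Littlewood--Paley piece is therefore $O(2^{-i}\norm{h_i}_{\sup}\min(1,2^{(i-l)(N+1)}))$. As $0<\gamma<N+1$, summation gives the first bound.

Now let $\norm h_{W^{N-1,\infty}}\le1$, so that $\norm{h_i}_{\sup}\lesssim2^{-i(N-1)}$. The derivatives of $g$ of order less than $N$ are bounded by geometric series. For order $N$, the $i$-th term of $\partial_z^k\partial_x^{N-k}g$ is $O(\abs{\zeta^{(k)}(2^iz)})$. These bounds have a uniformly bounded sum over $i$ when $k\ne1$. For $k=1$, the terms with $2^i\abs z\le1$ form a partial Littlewood--Paley sum of the bounded function $h^{(N-1)}$, and at most one other term is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $\eta,\eta'\in(0,1]$ be small constants, and take $a=\eta J^{-1/q}$. Let $h$ be given by Lemma~\ref{lem:integrand}, using part (ii) if $\gamma=N$ and $\sigma=\infty$. Choose $m$ with $\lambda_J/2<2^{-m}\le\lambda_J$. Then $\norm{h-h_{\le m}}_{\sup}\lesssim\lambda_J^{\gamma-1}$, so $Q(h-h_{\le m})\lesssim1$. Since $\theta>0$ forces $\sigma>1$, we get $Q(h_{\le m})\gtrsim J^{1-1/\sigma}$ for large $J$. Lemma~\ref{lem:driver} provides a driver with
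\[
\norm{[\bfX]}_{\Bes}\lesssim\eta,\qquad\int_0^1h_{\le m}(X^1)\dif X^2\gtrsim\eta^\gamma J^\theta .
\]
With $g$ from Lemma~\ref{lem:extension}, we use the following rescaled form of \eqref{eq:field}:
\[
\phi(x,z)v=\bigl(\eta v_1,\ \eta'g(x/\eta,z)v_2\bigr).
\]
Fix first $\eta$ and then $\eta'$ so small that the norms of $\bfX$ and $\phi$ are at most $M$ for all $J$.

The solution from $(0,0)$ is $(\eta X^1,0)$. The solution from $(0,\eps)$ is $(\eta X^1,Z)$, where
\[
Z_t=\eps\exp\Bigl(\eta'\int_0^th_{\le m}(X^1)\dif X^2\Bigr)
\]
until $Z$ first reaches $2^{-m}$. Given a small $\eps$, take the largest $J$ for which $\lambda_J=\eta J^{-1/q}K^{-J}\ge2\sqrt\eps$. Then $J$ is comparable to $\log(1/\eps)$, and
\[
\sup Z\ge\min\bigl(\sqrt\eps,\ \eps e^{c'J^\theta}\bigr)\ge\eps\exp\bigl(c\log^\theta(1/\eps)\bigr).
\]
By Theorem~\ref{thm:count}, $\sup Z\le\eps+C\norm Z_{\Bes}$. For small $\eps$, the Besov lower bound follows after halving $c$.
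\end{proof}

\subsection{Non-uniqueness below the critical line}

We adapt Davie's example, using the loop $\mathsf w$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
After increasing $\gamma$, it suffices to find $\phi\in C^\gamma_b$ for non-integer $\gamma$ with $\max(1,1/\alpha-1)<\gamma<1/\alpha$. Fix $r\in(\gamma,1/\alpha)$, and put
\[
z_k=(\gamma k)^{-1/\gamma},\qquad\lambda_k=\int_{z_{k+1}}^{z_k}z^{-\gamma}\dif z=\int_k^{k+1}(\gamma u)^{-1/\gamma}\dif u\in[z_{k+1},z_k].
\]
Then $\sum_k\lambda_k^r<\infty$. For a large $k_0$, choose $1=t_{k_0}>t_{k_0+1}>\dots\to0$ with $t_k-t_{k+1}$ proportional to $\lambda_k^r$. On $[t_{k+1},t_k]$, let $X$ run through $\lambda_k\mathsf w$ at constant speed. Complete loops have trivial signature, so $[\bfX_{s,t}]\lesssim(t-s)^{1/r}$. The lift therefore extends continuously to $s=0$, and it lies in $\RBes$.

Let $G$ be smooth, supported in $[N-\frac12,N+\frac12]$, and equal to $1$ on $[N-\frac14,N+\frac14]$. Put $g(x,z)=z^\gamma G(x/z)$ for $z>0$, and $g=0$ for $z\le0$. This function is homogeneous of degree $\gamma$ and smooth away from the origin. After a cutoff outside a large ball, \eqref{eq:field} defines $\phi\in C^\gamma_b$. The derivatives of $g$ of order at most $N-1$ vanish on $\{z=0\}$, so $(X^1,0)$ is a solution.

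For $k\ge k_0$, $z\in[z_{k+1},z_k]$ and $i\in\{0,\dots,N\}$, we have $G(i\lambda_k/z)=1_{\{i=N\}}$, provided that $k_0$ is large. Start the classical solution $Z$ from $z_{k+1}$ at time $t_{k+1}$. By Lemma~\ref{lem:loop}, it moves only along one edge of the loop, where $dZ=Z^\gamma\,dX^2$. By the definition of $\lambda_k$, it ends at $Z_{t_k}=z_k$. These pieces form a continuous path with $Z_0=0$ and $Z_t>0$ for $t>0$.

It remains to check Definition~\ref{def:sol} for $(X^1,Z)$. On $[s,1]$ with $s>0$, this path avoids a neighbourhood of the origin. We may thus cut off $g$ near the origin to make it smooth. By homogeneity, the $C^\gamma_b$ norm stays bounded as $s\to0$. Proposition~\ref{prop:classical}(a) with $\max(r,N)<\beta<\min(N,\gamma)+1$ gives the required estimate uniformly in $s$, and it extends to $s=0$ by continuity.
\end{proof}

\subsection{Discontinuity for $p\le1/\alpha$}\label{sec:lowp}

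\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
In \eqref{eq:field}, take $g\in C^\infty_b$ independent of $z$, with $g=x^N/N!$ for $x\in[0,N]$. Let $0<\eta\le1$. Let $X$ run through $\eta\mathsf w$ on each interval $I_i$ of Lemma~\ref{lem:bumps}, and be constant elsewhere. By Lemma~\ref{lem:loop}, each loop increases $Z$ by $\eta^{N+1}$, and
\[
[\bfX_{s,t}]\lesssim\eta\,\chi(s,t),\qquad\abs{Z_t-Z_s}\ge l\eta^{N+1}\chi'(s,t).
\]
If $\alpha<1/p$, take $l=\eta=1$ and let $\tau\to0$. If $\alpha=1/p$, let $\eta\to0$. In that case, take $l=1$ and $\log^{1/q}(1/\tau)=\eta^{-N-1}$ when $q<\infty$, and take $\tau=1/4$ and $l=\lceil\eta^{-N-1}\rceil$ when $q=\infty$. In each case, Lemma~\ref{lem:bumps} gives $\norm\bfX_{\RBes}\to0$ and $\norm Z_{\Bes}\gtrsim1$.
\end{proof}

\end{document}
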